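\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bp}{{\bf p}}
\newcommand{\pol}{{\bf e}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Magnetic screening without antiscreening \\ in anisotropic QED and QCD plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-loop propagator of a gauge boson in a plasma whose momentum
distribution has no symmetry. For reflection-symmetric distributions, magnetic
screening is known to come with antiscreening and instability. We prove that this
link can be broken when the symmetry is dropped. If at least one charged species is
massive, there is an open set of distributions, reaching arbitrarily close to
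equilibrium, which have no growing mode and which screen fields of every
orientation and polarization. The proof rests on a stability criterion of second
order in the anisotropy. We also show that every sufficiently weak oblate or prolate
anisotropy can be stabilized by adding an odd component. The soft scattering rate,
which diverges in equilibrium, is finite in these plasmas.
\end{abstract}

\maketitle

\section{Introduction}

Transport equations for QED and QCD plasmas contain scattering kernels which are
sensitive to the exchange of very soft gauge bosons. In equilibrium the Debye mass
$m_D$ regulates the electric part of this exchange. Static magnetic fields are
unscreened at one loop, and in QED they remain so at every order \cite{BIP}. The
damping rate of a moving charge is therefore logarithmically divergent at leading
order \cite{Pis}.

Cooper, Kao and Nayak \cite{CKN} found a one-loop magnetic mass in anisotropic
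plasmas and proposed it as a natural infrared cutoff. Romatschke and Strickland
\cite{RS} and Birse, Kao and Nayak \cite{BKN} then showed that some of the squared
masses are negative. Ref.~\cite{BKN} gives the static propagator for massless
particles with a general axially and reflection-symmetric distribution, along with
conditions for screening or antiscreening in oblate and prolate plasmas. The
antiscreening signals the Weibel instability \cite{Wei,Mro}. Arnold, Lenaghan and
Moore \cite{ALM} proved that it is unavoidable if $f(-\bp)=f(\bp)$: such a plasma is
unstable unless its static magnetic self-energy vanishes identically. Later work has
developed the static propagator further \cite{NGS}, treated ellipsoidal
distributions \cite{GKM}, and followed the effects of the instability on
thermalization \cite{KM}.

Less is known without reflection symmetry. A moving equilibrium plasma is stable
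\cite{ALM}, but it leaves comoving magnetic fields unscreened. In classical plasma
physics the conditions for transverse stability have long been regarded as very
restrictive \cite{Kahn,Bar}, and unstable modes of asymmetric distributions have been
studied in Ref.~\cite{TL}. It is also known that an asymmetry couples current
filaments to space charge, which can weaken their growth \cite{Tz}. This coupling is
one ingredient of our construction. We know of no earlier example of a stable plasma
that screens magnetic fields in all orientations.

Here we prove that such plasmas exist whenever one charged species has a non-zero
mass, however small. We take an odd anisotropy of size $\eps$ and an even one of size
$\eps^2$. For small $\eps$, stability at all wave vectors is then decided by the sign
of a single number. When this number is positive, the propagator at spacelike momenta
away from the light cone is bounded by a multiple of $1/(k^2+\eps^2m_D^2)$. We give an
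explicit example in which, in addition, all three squared screening masses have
positive real parts in every direction. These properties survive small changes of the
distribution of arbitrary shape. They are impossible under either of the two
symmetries assumed in Ref.~\cite{BKN}.

In section II we express the propagator for a general distribution in terms of one
scalar function. The stability criterion is derived in section III. In section IV we
construct the screened plasmas, examine the axially symmetric case and calculate the
soft scattering rate. Section V summarizes the results and their limits.

\section{Derivation of the propagator for a general distribution}

Consider a homogeneous plasma of species $s$ with masses $m_s\geq0$, energies $E$ and
velocities $\bv=\bp/E$. We write
\be
\int_p\;\equiv\;\sum_s w_s\int\frac{d^3p}{(2\pi)^3},
\ee
where $w_s>0$ contains the squared coupling, the degeneracy and, in QCD, the group
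factor. Particles and antiparticles of all colours share the same distribution, so
the background carries no charge or current.

For a field of frequency $\omega$ and wave vector $k\bn$, with $|\bn|=1$, we put
$\zeta=\omega/k$ and $u=\bn\cdot\bv$. The linearized transport equation gives, for
$\im\zeta>0$, the polarization tensor \cite{MT,BKN}
\begin{align}
\Pi^{ij}&=\int_p\left[\frac fE(\delta^{ij}-v^iv^j)
-v^iv^j\,\frac{\bn\cdot\nabla_pf}{\zeta-u}\right]\label{pi1}\\
&=\int_p\frac fE\left[\delta^{ij}+\frac{n^iv^j+v^in^j}{\zeta-u}
+\frac{(1-\zeta^2)v^iv^j}{(\zeta-u)^2}\right].\label{pi2}
\end{align}
The second form follows by partial integration. The modes in temporal gauge are the
null vectors of
\be
K^{ij}=k^2\left[(1-\zeta^2)\delta^{ij}-n^in^j\right]+\Pi^{ij}.
\ee
We choose the third basis vector along $\bn$ and divide the third row and column by
$\zeta$. This gives
\be
W=\begin{pmatrix}k^2(1-\zeta^2)+\Pi_T&\Pi_M\\ \Pi_M^{\rm t}&-k^2-\Pi_L\end{pmatrix},
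\ee
which is the inverse propagator in Coulomb gauge, acting on $({\bf A}_\perp,-A^0)$.
With transverse indices $i,j$, its blocks are
\begin{gather}
\Pi_T^{ij}=\int_p\frac fE\left[\delta^{ij}+\frac{(1-\zeta^2)v^iv^j}{(\zeta-u)^2}\right],
\nonumber\\
\Pi_M^i=\int_p\frac fE\,\frac{v^i(1-\zeta u)}{(\zeta-u)^2},\qquad
\Pi_L=-\int_p\frac fE\,\frac{1-u^2}{(\zeta-u)^2}.
\end{gather}

All three blocks can be obtained from
\be
\Phi(\zeta,\bn)=\int_p\frac fE\,\ln(\zeta-u),\qquad \nu=\int_p\frac fE .
\ee
Let a prime on $\Phi$ denote $\partial/\partial\zeta$, and let $\nabla$ be the
covariant derivative on the sphere of directions $\bn$. Using $\nabla_iu=v_i$ and
$\nabla_i\nabla_ju=-u\delta_{ij}$ we find
\begin{align}
\Pi_T&=\nu\zeta^2+(1-\zeta^2)(\zeta\Phi'-\nabla\nabla\Phi),\nonumber\\
\Pi_M&=(1-\zeta^2)\nabla\Phi'-\zeta\nabla\Phi,\label{blocks}\\
\Pi_L&=(1-\zeta^2)\Phi''-2\zeta\Phi'+\nu .\nonumber
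\end{align}
Scalars added to matrices are understood to multiply the unit matrix.

We need to control these functions at real $\zeta$. Write $f=F+\delta f$, where
$F(E)$ is the Fermi-Dirac or Bose-Einstein distribution at temperature $T$ and zero
chemical potential, and define
\be
\|\delta f\|=\max_{s,\,|\alpha|\leq4}\;\sup_{\bp}\;
e^{E/T}\,T^{|\alpha|}\,|\partial_p^\alpha\delta f_s| .\label{norm}
\ee
We assume that these derivatives are continuous and that the norm is finite. For
$\|\delta f\|<1/2$ the occupation numbers are positive, and those of fermions are
below one. Taking the rapidity along $\bn$ as an integration variable gives
\be
\Phi'=\int_{-1}^1\frac{\tau(u,\bn)\,du}{\zeta-u},\qquad
\tau=\sum_s\frac{w_s}{1-u^2}\int\frac{d^2p_\perp}{(2\pi)^3}\,
f_s\!\left(\bp_\perp+\bn\,u\sqrt{\frac{m_s^2+p_\perp^2}{1-u^2}}\right).\label{tau}
\ee

Fix $\zeta_1<1$ and split this integral with a smooth cutoff in $u$ which equals one
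near $[-\zeta_1,\zeta_1]$ and vanishes near $\pm1$. The outer piece, written as a
momentum integral, has no small denominator for $|\zeta|\leq\zeta_1$. In the inner
piece the density has four continuous derivatives in $(u,\bn)$, since each derivative
costs only a power of momentum. A Cauchy integral of such a density has three
derivatives which are continuous up to the real axis. Thus $\Phi$ and $\Phi'$ are
$C^3$ in $(\zeta,\bn)$ for $|\zeta|\leq\zeta_1$, $\im\zeta\geq0$. The blocks
(\ref{blocks}) and their first two $\zeta$-derivatives are continuous there, and
$\delta f$ contributes $O(\|\delta f\|)$ to each of them. The thermal contribution is
smooth to all orders; for a massless species its $\tau$ is a constant.

We call the plasma \emph{stable} if it has no mode with a real wave vector and
$\im\omega>0$. At zero wave vector $\omega^2$ is an eigenvalue of the positive matrix
$\int_p(f/E)(\delta^{ij}-v^iv^j)$, so only $k>0$ needs to be examined. We call the
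plasma \emph{fully screened} if $W$ is invertible for all $\bn$, all real
$|\zeta|<1$ and all $k\geq0$, including the limit $k=0$ at fixed $\zeta$. In that
limit the condition says that $\Pi^{\mu\nu}$ has rank three at every spacelike
momentum. This is Lorentz invariant, and it fails for a plasma which is isotropic in
some frame.

The static propagator has poles at $k^2=-M_j^2$, where the squared screening masses
$M_j^2(\bn)$ are the eigenvalues of
\be
{\cal M}=\left.\begin{pmatrix}\Pi_T&\Pi_M\\-\Pi_M^{\rm t}&\Pi_L\end{pmatrix}
\right|_{\zeta=0}.\label{mass}
\ee
In a fully screened plasma none of them is zero or real and negative.

Each of the symmetries used in Ref.~\cite{BKN} excludes full screening, whatever the
size of the anisotropy. If $f$ is even, then $\tau$ is even in $u$. At $\zeta=0$,
$\Phi$ is then real up to a constant, $\Phi'$ is imaginary and $\Phi''$ is real, so
${\cal M}$ is Hermitian. At the minimum of $\re\Phi(0,\bn)$ its block
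$-\nabla\nabla\Phi$ is negative semidefinite, and hence some $M_j^2\leq0$. If instead
$f$ is symmetric about the $z$-axis, $\Phi$ depends on $\bn$ only through $n_z$. For
$\bn=\hat{\bf x}$ the $y$-row of ${\cal M}$ then vanishes, and some $M_j^2=0$.

\section{Stability of a weakly anisotropic plasma}

We first show that a weak anisotropy can produce a growing mode only at small $\zeta$.
In equilibrium, Eq.~(\ref{pi1}) reduces to
\be
\Pi^{ij}=\int_p|F'|\,\frac{\zeta v^iv^j}{\zeta-u},\qquad
\Pi_L(0)=\int_p|F'|=m_D^2,\label{eq}
\ee
where $F'=dF/dE$. From now on we use units with $m_D=1$. The letters $c$ and $C$
denote positive constants which may change from line to line.

For a complex vector $X$ and $\im\zeta>0$, let
\be
I=\int_p|F'|\,\frac{|\bv\cdot X|^2}{|\zeta-u|^2}\;\geq\;\frac{c|X|^2}{(1+|\zeta|)^2},
\ee
and consider $\im(X^\dagger KX/\zeta)$. The vacuum term in this quantity is not
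positive, and the thermal term equals $-I\,\im\zeta$. The part of the first term of
Eq.~(\ref{pi1}) due to $\delta f$ contributes at most
$C\|\delta f\||X|^2\,\im\zeta/|\zeta|^2$. For the second term we use
$|\nabla_p\delta f|\leq C\|\delta f\||F'|$ and
\be
\im\frac1{\zeta(\zeta-u)}=-\frac{(2\,\re\zeta-u)\,\im\zeta}{|\zeta|^2|\zeta-u|^2}.
\ee
Adding these contributions gives
\be
\im\frac{X^\dagger KX}{\zeta}\leq
-I\,\im\zeta\left[1-C\|\delta f\|\frac{(1+|\zeta|)^2}{|\zeta|^2}\right].\label{outer}
\ee

Given $\zeta_0>0$, the bracket exceeds $1/2$ for all $|\zeta|\geq\zeta_0$ once
$\|\delta f\|$ is small enough. There is then no growing mode with
$|\zeta|\geq\zeta_0$. As $\zeta$ approaches a real value with
$\zeta_0\leq|\zeta|<1$, the product $I\,\im\zeta$ tends to
$\pi\int_p|F'||\bv\cdot X|^2\delta(\zeta-u)$. This is positive definite, because the
velocities with $\bn\cdot\bv=\zeta\neq0$ span three dimensions. So $W$ is invertible
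there for every $k\geq0$. Since the vacuum term dominates at large $k$, we get
\be
\|W^{-1}\|\leq\frac C{k^2+1}\qquad
(\zeta\ {\rm real},\ \zeta_0\leq|\zeta|\leq\zeta_1<1).\label{outerb}
\ee

To study small $\zeta$ we take
\be
f=F+\eps f_1+\eps^2f_2+f_3,\qquad \|f_3\|\leq\eta\eps^2,\quad \eta\leq1 .\label{family}
\ee
Here $f_1$ is odd in $\bp$ and $f_2$ is even. Both are fixed and have finite norm,
while $f_3$ is arbitrary. Equation (\ref{tau}) shows that the thermal part of
$\Phi'(0)$ is $-i\gamma$, where
\be
\gamma=\pi\int_p\frac FE\,\delta(u)>0 .
\ee
The contributions of $f_1$ to $\Phi(0)$ and $\Phi'(0)$ are $i\gamma a$ and $b$, and
that of $f_2$ to $\Phi(0)$ is $\chi$ plus a constant, where
\be
a(\bn)=\frac{\pi}{2\gamma}\int_p\frac{f_1}E\,{\rm sgn}\,u,\qquad
b(\bn)=-{\rm P}\!\int_p\frac{f_1}{\bn\cdot\bp},\qquad
\chi(\bn)=\int_p\frac{f_2}E\ln|u|.\label{abc}
\ee
These three functions are real. Setting $s=|\zeta|+\eps$ and $H=\nabla\nabla a$, we
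expand Eq.~(\ref{blocks}) to obtain
\begin{align}
\Pi_T&=-i\gamma(\zeta+\eps H)+\zeta^2+\eps\zeta(b-\nabla\nabla b)
-\eps^2\nabla\nabla\chi+O(s^3+\eta\eps^2),\nonumber\\
\Pi_M&=\eps\nabla b+O(\eps s),\qquad \Pi_L=1+O(s).\label{exp}
\end{align}

For small $s$ the quantity $L=k^2+\Pi_L$ cannot vanish, and so $A^0$ can be
eliminated. For any two vectors $J$ and $\tilde J$,
\be
J^{\rm t}W^{-1}\tilde J=\left(J_\perp+\frac{J_3\Pi_M}L\right)^{\!\rm t}S^{-1}
\left(\tilde J_\perp+\frac{\tilde J_3\Pi_M}L\right)-\frac{J_3\tilde J_3}L,\label{inv}
\ee
where $S=k^2(1-\zeta^2)+\Pi_T+\Pi_M\Pi_M^{\rm t}/L$. From Eq.~(\ref{exp}) this
$2\times2$ matrix is
\be
S=k^2-i\gamma(\zeta+\eps H)+\eps^2R(-\zeta/\eps)+O(s^3+s^2k^2+\eta\eps^2),\label{S}
\ee
uniformly in $\bn$ and $k\geq0$, with
\be
R(h)=h^2+h(\nabla\nabla b-b)+\nabla b\otimes\nabla b-\nabla\nabla\chi .\label{R}
\ee

At leading order a soft mode is polarized along an eigenvector of $H$, and it drifts
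with phase velocity $-\eps h$, where $h$ is the eigenvalue. This leads us to define
\be
\rho=\min\left\{\pol\cdot R(h)\,\pol\;:\;|\bn|=|\pol|=1,\ \pol\perp\bn,\
H(\bn)\pol=h\pol\right\}.\label{rho}
\ee
The set of such $(\bn,\pol,h)$ is compact, so the minimum is attained. Where $H$ has a
double eigenvalue, all polarizations are included. Our criterion is the following.

\medskip\noindent
(A) \emph{If $\rho\neq0$, there are $\eps_0,\eta>0$ such that the following holds for
every distribution (\ref{family}) with $0<\eps<\eps_0$. If $\rho<0$, the plasma is
unstable. If $\rho>0$, it is stable and fully screened, and for each $\zeta_1<1$}
\be
\|W^{-1}\|\leq\frac{C}{k^2+\eps^2m_D^2}\qquad(-\zeta_1\leq\zeta\leq\zeta_1),\label{bound}
\ee
\emph{with $C$ independent of $k$, $\zeta$, $\bn$, $\eps$ and $f_3$.}
\medskip

Take first $\rho>0$. Let $\Delta$ be the distance from $\re\zeta$ to the nearest
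eigenvalue of $-\eps H$. We claim that, for small enough $s$ and $\eta$,
\be
|SX|\geq c\,d\,|X|,\qquad d=k^2+\im\zeta+\Delta+\eps^2,\label{inner}
\ee
whenever $\im\zeta\geq0$ and $k\geq0$. If not, there is a sequence of parameters and
unit vectors $X$ along which $s\to0$, $\eta\to0$ and $|SX|=o(d)$.

Since $s\leq\Delta+\im\zeta+C\eps$, we have $s^2=O(\eps^2)+o(d)$ on this sequence.
The remainder in Eq.~(\ref{S}) is therefore $o(d)$, and the term containing $R$, which
is $O(s^2)$, is $O(\eps^2)+o(d)$. The remaining matrix $k^2-i\gamma(\zeta+\eps H)$ is
normal, and its eigenvalues have modulus at least $c(k^2+\im\zeta+\Delta)$. It follows
that $d=O(\eps^2)$. In turn this gives $\zeta=O(\eps)$ and
$(\zeta+\eps H)X=O(\eps^2)$.

On a subsequence, $\bn$ and $X$ converge and $-\zeta/\eps$ tends to a real number $h$,
with $HX=hX$ in the limit. The real and imaginary parts of the limiting $X$ lie in the
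same eigenspace of $H$, and $R(h)$ is real and symmetric. Hence
$X^\dagger R(h)X\geq\rho$ in the limit, and
\be
\frac{\re X^\dagger SX}{\eps^2}\geq\frac{k^2+\gamma\,\im\zeta}{\eps^2}+\rho+o(1)
\geq\rho+o(1).
\ee
This contradicts $|SX|=o(\eps^2)$, and so proves Eq.~(\ref{inner}).

We now choose $\zeta_0$ so that Eq.~(\ref{inner}) applies for $|\zeta|\leq\zeta_0$ and
small $\eps$. We then reduce $\eps_0$ so that Eq.~(\ref{outer}) covers
$|\zeta|\geq\zeta_0$. Together they give stability and full screening. The bound
(\ref{bound}) follows from Eqs.~(\ref{outerb}), (\ref{inv}) and (\ref{inner}).

Now take $\rho<0$. Choose $\bn$ and $h$ at the minimum in Eq.~(\ref{rho}), and let $P$
project on the corresponding eigenspace of $H$. Then $\rho$ is an eigenvalue of
$PR(h)P$ on that space. Put $k^2=\eps^2t$ with $0<t<|\rho|$, and
$\zeta=-\eps h+\eps^2\xi$. As $\eps,\eta\to0$,
\be
\left[\eps^{-2}P+\eps^{-1}(1-P)\right]S\;\to\;
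P\left[t-i\gamma\xi+R(h)\right]-i\gamma(1-P)(H-h),
\ee
locally uniformly in $\im\xi>0$. The limit is block triangular. Its determinant is a
non-zero polynomial in $\xi$ which vanishes at $\xi=i(|\rho|-t)/\gamma$. By Hurwitz's
theorem $\det S$ has a zero near this point for all small $\eps$ and $\eta$. This is a
growing mode with $\im\omega\simeq k(\eps^2|\rho|-k^2)/\gamma$, which completes the
proof of (A).

\section{Screening of fields in a plasma without reflection symmetry}

It remains to be shown that $\rho$ can be positive. We first ask which functions $a$,
$b$ and $\chi$ can occur. Let a species of weight $w$ have
$f_1=r(p)Y_\ell(\hat\bp)$. Here $Y_\ell$ is a real spherical harmonic of odd degree,
and $r$ is smooth with compact support in $p>0$. The Funk-Hecke formula, with
\be
\int_{-1}^1P_\ell(t)\,{\rm sgn}\,t\,dt=\frac{2P_\ell'(0)}{\ell(\ell+1)},\qquad
\int_{-1}^1\frac{P_\ell(t)}t\,dt=\frac2{P_\ell'(0)},
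\ee
gives
\be
a=\frac{wP_\ell'(0)\,Y_\ell(\bn)}{4\pi\gamma\,\ell(\ell+1)}\int r\,|\bv|\,p\,dp,\qquad
b=-\frac{w\,Y_\ell(\bn)}{2\pi^2P_\ell'(0)}\int r\,p\,dp .\label{moments}
\ee
For a massive species $|\bv|$ is not constant, and so the two radial integrals can be
chosen independently. This is the only place where the mass is needed. Any two odd
polynomials in $\bn$ can therefore be realized as $a$ and $b$. We may also impose
$\int r\,p^3dp=0$, so that the plasma has no net momentum.

For $\chi$ the corresponding factors $\int_{-1}^1P_\ell(t)\ln|t|\,dt$ are $2/3$ for
$\ell=2$ and $-4/15$ for $\ell=4$. Any even polynomial of degree four is thus
available, up to an irrelevant constant.

Write $\bn=(x,y,z)$ and choose
\be
a=\frac{xyz}{100},\qquad b=z,\qquad \chi=\frac{z^2}4+\frac{x^2y^2}{22}.\label{ex}
\ee
For a homogeneous polynomial $G$ of degree $N$, the Hessian on the sphere is the
tangential part of the Euclidean Hessian minus $NG$. Let $\pol$ be a unit eigenvector
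of $H$, and put
\be
{\bf l}=\bn\times\pol,\qquad \sigma^2=z^2+e_z^2=l_x^2+l_y^2,\qquad U=xe_y+ye_x .
\ee
The condition ${\bf l}\cdot H\pol=0$ reads
\be
l_zU+l_x(ye_z+ze_y)+l_y(xe_z+ze_x)=0 .
\ee
The vector $e_z\bn+z\pol$ has length $\sigma$, so $(1-\sigma^2)U^2\leq\sigma^4$. Since
$|U|\leq1$, we get $U^2\leq2\sigma^2$.

Orthonormality gives $xy+e_xe_y+l_xl_y=0$ and $4xy\,e_xe_y=U^2-l_z^2$. Therefore
\begin{align}
\pol\cdot\nabla\nabla(x^2y^2)\,\pol&=2U^2+4xy\,e_xe_y-4x^2y^2\nonumber\\
&=4U^2-2l_z^2+4xy\,l_xl_y\;\leq\;11\sigma^2-2,
\end{align}
where we have used $|xy|\leq1/2$ and $|l_xl_y|\leq\sigma^2/2$. It follows that
\be
\pol\cdot R(0)\,\pol\geq e_z^2-\frac{e_z^2-z^2}2-\frac{11\sigma^2-2}{22}=\frac1{11}.
\label{R0}
\ee
The eigenvalue obeys
$100|h|\leq2|xe_ye_z+ye_ze_x+ze_xe_y|+3|xyz|\leq2/\sqrt3+1/\sqrt3<2$. As
$R(h)=R(0)+h^2-2hz$, we conclude that
\be
\rho\geq\frac1{11}-\frac1{25}>\frac1{20}.
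\ee

Equation (\ref{R0}) also controls the static masses. The matrix (\ref{mass}) is
${\rm diag}(0,0,1)+O(\eps)$, so one eigenvalue is $1+O(\eps)$ and the other two are
$O(\eps)$. For either of the small ones, eliminating the third component of the
eigenvector gives
\be
M^2X=\left[-i\gamma\eps H+\eps^2R(0)+O(\eps^3+\eta\eps^2)\right]X,\qquad|X|=1 .
\ee
On dividing by $\eps$ we see that every limit of $X$ as $\eps,\eta\to0$ is an
eigenvector of $H$. Also, $\re M^2=\eps^2[X^\dagger R(0)X+o(1)]$. By Eq.~(\ref{R0})
and compactness, $\re M^2\geq\eps^2/12$ for all $\bn$ once $\eps$ and $\eta$ are small.
Combining this with (A), we reach our main result.

\medskip\noindent
(B) \emph{Let at least one species be massive, and let $f_1$ and $f_2$ realize
Eq.~(\ref{ex}). There are $\eps_0,\eta>0$ such that every distribution
(\ref{family}) with $0<\eps<\eps_0$ is stable and fully screened, satisfies
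Eq.~(\ref{bound}), and has}
\be
\re M_j^2(\bn)\geq\frac{\eps^2m_D^2}{12}\qquad\text{\emph{for $j=1,2,3$ and all $\bn$.}}
\ee
\emph{These distributions include an open set, in the norm (\ref{norm}), which has
equilibrium on its boundary.}
\medskip

The way in which the result of Ref.~\cite{ALM} is avoided can be read from
Eq.~(\ref{R}). The real part of the static block $\Pi_T$ still has negative
eigenvalues in some directions. However the mixed component $\Pi_M$, which is
imaginary in Ref.~\cite{BKN}, now has a real part. Coupling to the Debye-screened field
$A^0$ then adds the positive term $\nabla b\otimes\nabla b$. This term has rank one
and cannot be sufficient by itself. The larger, anti-Hermitian term $-i\gamma\eps H$
does the rest, by holding the polarizations away from the directions in which $R$ is
negative.

It is even possible to have $\rho>0$ with $f_2=0$. Take
\be
b=z+\frac x2,\qquad a=\lambda z-b+\delta\,G,\qquad\chi=0,
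\ee
with constants $\lambda,\delta>0$ and a smooth odd function $G$. The eigenvectors of
$H$ are those of $\nabla\nabla G$. Writing $b_e=\pol\cdot\nabla b$, we have
\be
\pol\cdot R(h)\,\pol=(h-b)^2+b_e^2-b^2=\lambda^2z^2+b_e^2-b^2+O(\delta).\label{odd}
\ee
Suppose that $b_e^2>b^2$ on the equator $z=0$ for both eigenvectors. By compactness
this inequality extends to a band about the equator. Then Eq.~(\ref{odd}) is positive
everywhere if we choose first $\lambda$ large and then $\delta$ small.

To find such a $G$, let $\phi$ be the azimuth of $\bn$ and put
$\pol=\cos\psi\,\hat{\boldsymbol\phi}+\sin\psi\,\hat{\bf z}$. On the equator
\be
b=\tfrac12\cos\phi,\qquad b_e=\sin\psi-\tfrac12\sin\phi\cos\psi .
\ee
Call $\psi$ allowed if $b_e^2>b^2$ for both $\psi$ and $\psi+\pi/2$. The value
$\psi=-\pi/4$ is allowed for every $\phi$, since it gives
$4(b_e^2-b^2)=1\pm2\sin\phi+\frac32\sin^2\phi>0$. At $\phi=\pi/2$ we have $b=0$, and
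$b_e$ vanishes only for $\tan\psi=1/2$. The whole interval $[-\pi/4,\pi/8]$ is
therefore allowed near $\phi=\pi/2$.

Choose a smooth allowed $\psi(\phi)$ on $[0,\pi]$ which equals $\pi/8$ at $\phi=\pi/2$
and $-\pi/4$ outside a small neighbourhood of that point. As $\sin2\psi$ takes both
signs, there is a smooth $\mu(\phi)>0$, constant near the ends, with
$\int_0^\pi\mu\sin2\psi\,d\phi=0$. Define
\be
G=zG_1(\phi)+z^2G_2(\phi),\qquad \frac{dG_1}{d\phi}=-\mu\sin2\psi,\qquad
G_2=\mu\cos2\psi .
\ee
We extend $G_1$ periodically and $G_2$ antiperiodically under $\phi\to\phi+\pi$, and
multiply by an even cutoff in $z$ which removes the poles. The result is smooth and
odd. On the equator, in the basis $(\hat{\boldsymbol\phi},\hat{\bf z})$ and for
$0\leq\phi\leq\pi$,
\be
\nabla\nabla G=\mu\begin{pmatrix}0&-\sin2\psi\\-\sin2\psi&2\cos2\psi\end{pmatrix}.
\ee
This matrix has distinct eigenvalues, with eigenvectors at the angles $\psi$ and
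$\psi+\pi/2$. The other half of the equator follows from $\bn\to-\bn$. Hence $\rho>0$.

By compactness of the set in Eq.~(\ref{rho}), $\rho$ stays positive under a change of
$a$ which is small in $C^2$. We may thus replace $a$ by an odd polynomial and realize
it through Eq.~(\ref{moments}). Applying (A) with $f_2=0$, $f_3=f_+$ and
$\eps^2=\|f_+\|/\eta$ gives the following.

\medskip\noindent
(C) \emph{If at least one species is massive, there is a fixed odd function $f_-$ such
that, for every even $f_+\neq0$ of sufficiently small norm, the distribution
$F+f_++\|f_+\|^{1/2}f_-$ is stable and fully screened.}
\medskip

The odd addition changes neither the energy density nor the spatial stress tensor. A
massless species enters Eq.~(\ref{pi2}) only through its angular weight
$\int f\,p\,dp$. For such a species it is therefore enough that this weight be close
to its thermal value in $C^4$ on the sphere. In particular, (C) applies when the
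massless particles have the weakly oblate or prolate distributions of Ref.~\cite{RS}.

Two special cases show what remains when some of the freedom is removed. The first is
axial symmetry. Let $f_1$ and $f_2$ be proportional to $P_1(\hat p_z)$ and
$P_2(\hat p_z)$, with arbitrary radial profiles, and let $f_3=0$. Then $a=\alpha z$,
$b=\beta z$ and $\chi=\kappa z^2/2$ up to a constant. We have $H=-\alpha z$ and
\be
R(-\alpha z)=(\kappa+\alpha^2+2\alpha\beta)z^2+(\beta^2-\kappa)\nabla z\otimes\nabla z .
\ee
By (A) the plasma is unstable if either coefficient is negative. If both are positive,
then $\rho=0$ and a further argument is needed.

Take $\bn$ in the $xz$-plane, so that the $y$-polarization decouples. For the other
polarization $\pol\cdot R\,\pol$ is strictly positive, and the proof of
Eq.~(\ref{inner}) applies. For the $y$-polarization we have
$\nabla_y\nabla_y\Phi=-z\,\partial_z\Phi$. Expanding Eq.~(\ref{blocks}) in $\zeta$
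alone gives
\be
S_{yy}=k^2(1-\zeta^2)-i(\tilde\gamma\zeta-\gamma\eps\alpha z)
+\zeta^2+2\eps\beta z\zeta+\eps^2\kappa z^2+O(s|\zeta|^2).
\ee
Here $\tilde\gamma=\gamma+O(\eps^2)$ is real, because $f_2$ gives an imaginary
contribution to $\Phi'(0)$.

Suppose that $S_{yy}=0$ with $\im\zeta>0$ and $s$ small, and let $t=|\zeta|+\eps|z|$.
The real part gives $k^2+\im\zeta=O(t^2)$. The imaginary part then gives
$\tilde\gamma\,\re\zeta-\gamma\eps\alpha z=O(t^2)$. Hence $t=O(\eps|z|)$, so that
$z\neq0$ and $\zeta=\eps z[\alpha+O(\eps)]$. The real part now becomes
\be
k^2\,\re(1-\zeta^2)+\tilde\gamma\,\im\zeta
+\eps^2z^2\left[\kappa+\alpha^2+2\alpha\beta+O(\eps)\right]=0,
\ee
which is impossible. Larger values of $\zeta$ are excluded by Eq.~(\ref{outer}). We
have thus shown the following.

\medskip\noindent
(D) \emph{For small $\eps$ this axially symmetric plasma is stable if}
\be
-\alpha^2-2\alpha\beta<\kappa<\beta^2,
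\ee
\emph{and it is unstable if $\kappa$ lies outside the closure of this interval.}
\medskip

For $\alpha=\beta=0$ we recover the oblate ($\kappa<0$) and prolate ($\kappa>0$)
instabilities of Refs.~\cite{RS,BKN}. A dipole opens a window of width
$(\alpha+\beta)^2$ between them. A rigid boost has $\beta=-\alpha$, so the window
requires slow and fast particles to drift differently, as they do in a heat flux.

The second special case is a plasma in which all species are massless. Then
$\gamma=\pi/4$, and Eq.~(\ref{moments}) forces $b=-a$ for $\ell=1$ and $b=-8a/3$ for
$\ell=3$. We can still take $a=-z+\delta\,xyz$ and $b=z-\frac83\delta\,xyz$, with
$\chi$ as in Eq.~(\ref{ex}). For small $\delta\neq0$, Eq.~(\ref{R0}) holds up to
$O(\delta)$, and so all the static $M_j^2$ again have positive real parts. However at
$\bn=\hat{\bf z}$ we find $\pol\cdot R(h)\,\pol=-1/2+O(\delta)$. This plasma has no
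static antiscreening, yet it has a drifting unstable mode. Without reflection symmetry
the static propagator alone is thus not a test of stability.

Finally we turn to the infrared problem. A test charge $q$ with velocity ${\bf V}$,
$0<V<1$, scatters by soft one-boson exchange at the rate
\be
\Gamma=q^2\int\frac{d^3k}{(2\pi)^3}\int_pf(1\pm f)\,
2\pi\delta({\bf k}\cdot{\bf V}-{\bf k}\cdot\bv)\left|J_V^{\rm t}W^{-1}J_v\right|^2,
\label{rate}
\ee
where $J_v=(\bv_\perp,1)$ and $\zeta=\bn\cdot{\bf V}$. In QCD, $q^2$ is the squared
coupling times the Casimir of the test particle. When $\rho>0$, Eq.~(\ref{bound})
bounds this by a multiple of $\int k\,dk/(k^2+\eps^2)^2$, which converges.

To find the leading behaviour we write $d\Omega=d\zeta\,d\varphi/V$, where $\varphi$ is
the azimuth about ${\bf V}$. Let $\bn_0$ be the direction with the same $\varphi$ as
$\bn$ but with $\zeta=0$. We identify the two tangent planes by the rotation taking
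$\bn_0$ to $\bn$ along their meridian, and put
\be
S_0=k^2-i\gamma\left[\zeta+\eps H(\bn_0)\right].
\ee
Replacing $H(\bn)$ by $H(\bn_0)$ changes $\Delta$ by $O(\eps|\zeta|)$, and so changes
$d$ in Eq.~(\ref{inner}) by at most a bounded factor. It follows that
$\int d\Omega\,\|W^{-1}\|^2\leq C/(k^2+\eps^2)$ for $k\leq1$. For a large fixed
$\Lambda$, the regions $k<\Lambda\eps$, $k>1$ and $|\zeta|>1/\Lambda$ therefore give
contributions to $\Gamma$ which stay bounded as $\eps\to0$.

In the remaining region $S=S_0+O(s^2)$ and $s^2\|S_0^{-1}\|=O(1/\Lambda)$. By
Eq.~(\ref{inv}) the amplitude there is
\be
J_V^{\rm t}W^{-1}J_v={\bf V}\cdot S_0^{-1}\bv_\perp+O(\|S_0^{-1}\|/\Lambda)+O(1).
\ee
We also have $f(1\pm f)=T|F'|[1+O(\eps)]$. Comparing Eqs.~(\ref{eq}) and (\ref{exp})
gives $\pi\int_p|F'|v_\perp^iv_\perp^j\delta(u)=\gamma\delta^{ij}$. Diagonalizing
$H(\bn_0)$ turns the $\zeta$-integral into a sum of two Lorentzians,
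\be
\int_{-1/\Lambda}^{1/\Lambda}d\zeta\,|S_0^{-1}{\bf V}|^2
=\frac{\pi V^2}{\gamma k^2}+O(\Lambda),
\ee
and likewise shows that $\int d\zeta\,\|S_0^{-1}\|^2=O(k^{-2})$. This region therefore
contributes $(q^2TV/2\pi)[1+O(1/\Lambda)]\int_{\Lambda\eps}^1dk/k$, plus a term bounded
in $\eps$. Letting $\eps\to0$ and then $\Lambda\to\infty$ gives our last result.

\medskip\noindent
(E) \emph{For the plasmas of (A) with $\rho>0$, the rate (\ref{rate}) is finite, and}
\be
\Gamma=\frac{q^2TV}{2\pi}\,\ln\frac1\eps\;[1+o(1)]\qquad(\eps\to0).
\ee

\section{Conclusion}

We have obtained the one-loop propagator for a plasma with an arbitrary momentum
distribution, together with a criterion for its stability at weak anisotropy. With
axial or reflection symmetry, some static field is always unscreened or antiscreened.
When both symmetries are broken and one species is massive, there is an open set of
stable plasmas in which every field is screened. Any sufficiently weak even anisotropy
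can be brought into this class by an odd addition whose size is the square root of its
own.

In these plasmas the anisotropy does supply the infrared cutoff proposed in
Ref.~\cite{CKN}. The logarithm in the soft scattering rate is cut off at $\eps m_D$.
Since $\eps$ can be held fixed as the coupling $g$ tends to zero, this scale is
parametrically larger than the non-perturbative magnetic scale $g^2T$.

The results concern linear response in the collisionless approximation, and we have not
calculated the largest admissible $\eps$. The criterion leaves the case $\rho=0$ open,
apart from the axially symmetric family (D). Our stable examples require a massive
species, so they do not cover a pure gluon plasma. It would be interesting to learn
whether heat conduction, or the saturation of a Weibel instability, can drive a plasma
into the stable region found here.

\end{document}
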